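\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Class numbers of first layers]{Class numbers of first layers of
cyclotomic $\Z_p$-extensions from few principal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B_{p,1}$ be the first layer of the cyclotomic $\Z_p$-extension of
$\Q$. Miller proved that it has class number $1$ for $p=13$, $17$ and
$19$, using a computer search for principal prime ideals. For $p=13$ and
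$17$ we give a short proof with no search and no numerical integration.
It combines a regulator bound with earlier results on small prime divisors
of the class number. For $p=19$ we fall short of a complete proof: we
reduce the assertion to the existence of two algebraic integers, of norms
$127$ and $293$, which we do not exhibit.
\end{abstract}

\maketitle

\section{Introduction}
For an odd prime $p$, write $\B_{p,1}$ for the subfield of degree $p$ of
$\Q(\zeta_{p^2})$. It is the first layer of the cyclotomic
$\Z_p$-extension of $\Q$. Extending a problem that goes back to Weber,
Coates \cite{Coates} asked whether all layers of all these extensions have
class number $1$.

It is comparatively easy to show that a given prime does not divide such a
class number. We shall use three results of this kind, taken from
\cite{Iwasawa}, \cite{IN} and \cite{Hak}.

\begin{theorem}[Iwasawa]\label{Iw}
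The class number of $\B_{p,1}$ is prime to $p$.
\end{theorem}

\begin{theorem}[Ichimura, Nakajima]\label{Par}
If $p<500$, then $\B_{p,1}$ has odd class number.
\end{theorem}

\begin{theorem}[Hakkarainen]\label{Ha}
If $p\in\{13,17,19\}$, then no odd prime $\ell\ne p$ with $\ell<10^4$
divides the class number of $\B_{p,1}$.
\end{theorem}

Theorem \ref{Ha} is part of a machine computation, published in 2009, that
covers the real abelian fields of conductor at most $2000$.

None of these results bounds the class number, and finding an
unconditional bound is the hard part of the problem. Under the generalized
Riemann hypothesis (GRH), class number $1$ was obtained for $p=13$ by van
der Linden \cite{Linden}, and for $p=17$ and $19$ by Coates, Liang and
Mih\u{a}ilescu (see \cite{Coates}). Miller \cite{Miller} removed the
hypothesis.

\begin{theorem}[Miller]\label{Mi}
For $p=13$, $17$ and $19$, the class number of $\B_{p,1}$ is $1$.
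\end{theorem}

Miller applies the explicit formula to the Hilbert class field. This
requires a supply of primes that split into principal ideals: two for
$p=13$, but thousands for $p=17$, found by a search through sparse
vectors. A similar search is used for $p=19$.

Grantham and Smith \cite{GS} recently treated $\Q(\zeta_{512})^+$ in
another way. They bound the regulator from below by an identity of
Friedman \cite{Fr89}, deduce an upper bound for the class number, and
quote an earlier result that excludes the primes below this bound. Ueki
\cite{Ueki} has applied their method to $\B_{p,1}$ for $31\le p\le59$.
These proofs also use thousands of principal primes. Ueki
\cite[\S1.2]{Ueki} mentions reported proofs of GRH for totally real
fields; we make no use of them.

We follow the strategy of Grantham and Smith, with two additions. First,
we approximate Friedman's weight function by an elementary function, with
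an explicit error. Second, we observe that for small $p$ almost no
principal ideals are needed. The unit ideal suffices for $p=13$. The
ramified prime and the Gaussian period suffice for $p=17$.

\begin{theorem}\label{Main}
\leavevmode
\begin{enumerate}
\item[(i)] The class numbers of $\B_{13,1}$ and $\B_{17,1}$ are $1$.
\item[(ii)] The class number of $\B_{19,1}$ is either $1$ or a prime
between $10^4$ and $3.5\times10^6$. It is $1$ if $\B_{19,1}$ contains
algebraic integers of norms $127$ and $293$.
\end{enumerate}
\end{theorem}

\emph{This is weaker than Theorem \ref{Mi}.} Two of its three cases are
proved in full. In the third, Miller's list of primes is cut down to two,
but we do not verify those two.

Section 2 contains the regulator bound. In Section 3 we apply it to the
three fields in turn and prove Theorem \ref{Main}. Section 4 compares the
two proofs and describes what remains to be done for $p=19$.

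\section{A lower bound for the regulator}
In this section $K$ is a totally real field of degree $n\ge5$, with
discriminant $d$ and regulator $R$. We assume that its different is
principal. We write $\psi=\Gamma'/\Gamma$.

\begin{definition}
Let $f(y)=y^{n-1}e^{-y}/(n-1)!$ for $y>0$, and $f(y)=0$ otherwise. Put
\begin{gather*}
A=\Bigl(\frac{\Gamma(1/4)}{2\pi^{1/4}}\Bigr)^{n}d^{1/4},\qquad
y_0=\frac{\log d-n\log\pi+n\psi(5/4)}{4},\\
\varepsilon=\frac{n\,\psi'(5/4)}{16\pi(n-2)(n-4)},\qquad
v(m)=f'\bigl(y_0-\tfrac12\log m\bigr).
\end{gather*}
\end{definition}

Part (a) of the next lemma is Friedman's identity \cite{Fr89}. Part (c) is
also known; see \cite{Fr07} and \cite[Appendix A]{GS}. We include proofs,
since the same description of the weight gives all three parts.

\begin{lemma}\label{Reg}
There is a real function $w$ on $(0,\infty)$ with the following
properties.
\begin{enumerate}
\item[(a)] For every ideal class $C$, with $\fa$ running over integral
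ideals,
\[
R=\frac A2\Bigl(\,\sum_{\fa\in C}\frac{w(N\fa)}{\sqrt{N\fa}}
 +\sum_{\fa\in C^{-1}}\frac{w(N\fa)}{\sqrt{N\fa}}\Bigr).
\]
In particular,
\begin{equation}\label{princ}
R=A\sum_{\fa\ \mathrm{principal}}\frac{w(N\fa)}{\sqrt{N\fa}}.
\end{equation}
\item[(b)] $|w(m)-v(m)|\le\varepsilon$ for all $m$.
\item[(c)] If $w(m_0)>0$, then $w(m)>0$ for all $m\ge m_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take independent random variables $X,X_1,\dots,X_n$, where $X$ has density
$f$ and each $X_i$ has density $x^{1/4}e^{-x}/\Gamma(5/4)$ on
$(0,\infty)$. The variable
\[
W=\frac14\sum_{i=1}^n\bigl(\log X_i-\psi(5/4)\bigr)
\]
has mean $0$ and variance $n\psi'(5/4)/16$. Let $F(y)=\E f(y+W)$ be the
density of $X-W$, and define
\[
w(m)=F'\bigl(y_0-\tfrac12\log m\bigr).
\]

(a) For $\operatorname{Re}z>-1$, the Laplace transform of $F$ is
\[
M(z)=\frac{\E e^{zW}}{(1+z)^n}
=\Bigl(\frac{\Gamma((1+z)/4)}{\Gamma(1/4)}\Bigr)^{n}e^{-zn\psi(5/4)/4},
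\]
where we have used $\Gamma(x+1)=x\Gamma(x)$. It decays exponentially on
vertical lines, so
\begin{equation}\label{inv}
F'(y)=\frac1{2\pi i}\int_{(3)}zM(z)e^{zy}\,dz.
\end{equation}
Let $\zeta(s,C)$ be the partial zeta function of $C$, and put
\[
\xi(s)=(d/\pi^n)^{s/2}\,\Gamma(s/2)^n
\bigl(\zeta(s,C)+\zeta(s,C^{-1})\bigr).
\]
Since the different is principal, Hecke's theorem \cite[VII, \S5]{Neu}
gives $\xi(1-s)=\xi(s)$. The only poles of $\xi$ are simple poles at $1$
and $0$, with residues $2^nR$ and $-2^nR$, and $\xi$ decays rapidly in
vertical strips. Thus $(2s-1)\xi(s)$ changes sign under $s\mapsto1-s$ and
has residue $2^nR$ at both poles. Shifting the contour from
$\operatorname{Re}s=2$ to $\operatorname{Re}s=-1$ gives
\[
R=\frac{2^{-n}}{2\pi i}\int_{(2)}(2s-1)\xi(s)\,ds.
\]
Now put $s=(1+z)/2$. Then $(2s-1)\,ds=\frac12z\,dz$, and
\[
2^{-n}(d/\pi^n)^{s/2}\,\Gamma(s/2)^n\,m^{-s}
=\frac{A}{\sqrt m}\,M(z)\,e^{z(y_0-\frac12\log m)}.
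\]
The Dirichlet series converge absolutely on the line of integration, so we
may integrate term by term and apply \eqref{inv}.

(b) We have $F'(y)=\E f'(y+W)$ and $\E W=0$. By Taylor's theorem,
\[
|F'(y)-f'(y)|\le\frac12\cdot\frac{n\psi'(5/4)}{16}\,\sup|f'''|.
\]
The Fourier transform of $f$ is $(1+it)^{-n}$, so
\[
\sup|f'''|\le\frac1{2\pi}\int_{-\infty}^{\infty}
\frac{|t|^3\,dt}{(1+t^2)^{n/2}}=\frac{2}{\pi(n-2)(n-4)}.
\]

(c) The density $f$ is log-concave, and so is the density
$\exp(5x/4-e^x)/\Gamma(5/4)$ of $\log X_i$. Convolution preserves
log-concavity \cite{Pre}. Hence the positive function $F$ is log-concave,
that is, $F'/F$ is nonincreasing. If $F'$ is positive at one point, it is
therefore positive at every smaller point.
\end{proof}

Consequently, once $v(m_0)>\varepsilon$, we may discard any ideals of norm
at least $m_0$ from the sums in (a) and obtain a lower bound for $R$.

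\section{Results on $\B_{13,1}$, $\B_{17,1}$ and $\B_{19,1}$}
Let $K=\B_{p,1}$ with $p\in\{13,17,19\}$, and let $h$ be its class number.
By Theorems \ref{Iw}, \ref{Par} and \ref{Ha},
\begin{equation}\label{small}
\text{every prime divisor of $h$ exceeds $10^4$.}
\end{equation}

We recall some standard facts \cite[Chapters 2--4]{Wa}. The field $K$ is
fixed by the subgroup $T$ of order $p-1$ in $(\Z/p^2\Z)^\times$, and
$d=p^{2(p-1)}$. The only ramified prime ideal $\fp$ has norm $p$ and is
generated by the relative norm of $1-\zeta_{p^2}$. The different is a
power of $\fp$, so Lemma \ref{Reg} applies. A prime $q\ne p$ splits
completely if $q\bmod p^2$ lies in $T$, and is inert otherwise. In
particular, the norm of any ideal prime to $p$ lies in $T$ modulo $p^2$.

Let $\chi_k$ be the character modulo $p^2$ that is trivial on $T$ and has
$\chi_k(2)=e^{2\pi ik/p}$. The class number formula reads
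\[
hR=\Bigl(\frac p2\Bigr)^{p-1}\prod_{k=1}^{(p-1)/2}|L(1,\chi_k)|^2,
\qquad
L(1,\chi_k)=-\frac1{p^2}\sum_{a=1}^{p^2-1}\chi_k(a)\,
\psi\Bigl(\frac a{p^2}\Bigr).
\]
These finite sums are evaluated in Table \ref{Lvalues}. The resulting
bounds for $hR$ appear in Table \ref{Constants}, together with the
constants of Section 2. For the latter we use
\[
\Gamma(1/4)\approx3.625610,\qquad\psi(5/4)\approx-0.227454,\qquad
\psi'(5/4)\approx1.197329.
\]

\begin{table}[ht]
\caption{The values $|L(1,\chi_k)|^2$, with error less than $0.002$}
\label{Lvalues}
\begin{tabular}{@{}l ccccccccc@{}}
\hline
$p$ & $k=1$ & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline
13 & 1.722 & 1.964 & 0.829 & 1.177 & 0.361 & 0.403\\
17 & 2.690 & 0.830 & 1.883 & 0.411 & 0.560 & 1.335 & 0.399 & 0.291\\
19 & 2.905 & 0.994 & 2.599 & 0.498 & 0.371 & 0.952 & 0.275 & 0.315 & 1.118\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Constants for $\B_{p,1}$}
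\label{Constants}
\begin{tabular}{@{}l llll@{}}
\hline
$p$ & $y_0\approx$ & $A>$ & $\varepsilon<$ & $hR<$\\
\hline
13 & 10.93010 & $2.66\times10^{8}$  & 0.0032 & $2.8\times10^{9}$\\
17 & 16.83393 & $1.32\times10^{12}$ & 0.0021 & $1.15\times10^{14}$\\
19 & 19.98208 & $1.13\times10^{14}$ & 0.0018 & $5.3\times10^{16}$\\
\hline
\end{tabular}
\end{table}

Theorem \ref{Main} follows from the four propositions below.

\begin{proposition}
The field $\B_{13,1}$ has class number $1$.
\end{proposition}

\begin{proof}
We have $v(1)>0.0106$, so $w(1)>0.0074$. By Lemma \ref{Reg}(c), every term
of \eqref{princ} is positive. The unit ideal alone gives
$R>0.0074A>1.96\times10^6$. Hence $h<1500$, and $h=1$ by \eqref{small}.
\end{proof}

For $p=17$ the unit ideal contributes negatively, and we need one split
principal prime. The Gaussian period provides it. Here
\[
T=\{\pm1,\pm38,\pm40,\pm65,\pm75,\pm110,\pm131,\pm134\}\bmod289.
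\]

\begin{lemma}\label{Period}
The period $\eta=\sum_{a\in T}\zeta_{289}^{\,a}\in\B_{17,1}$ has norm
$577$.
\end{lemma}

\begin{proof}
Every conjugate of $\eta$ is congruent to $16$ modulo $\fp$, so
$N\eta\equiv-1\pmod{17}$. Also $N\eta$ lies in $T$ modulo $289$, and
reduction modulo $17$ is injective on $T$. Therefore
$N\eta\equiv-1\pmod{289}$, and a rough estimate will determine it.

The conjugates of $\eta$ are $\sum_{a\in T}\cos(2\pi\,2^ja/289)$ for
$0\le j\le16$. To within $0.001$ they are
\begin{gather*}
-0.486,\ \ 1.214,\ \ 1.705,\ \ 7.825,\ \ 3.348,\ \ 0.133,\ \ {-3.423},\ \
{-0.007},\ \ {-5.539},\\
4.806,\ \ {-2.572},\ \ {-8.772},\ \ 4.681,\ \ 0.605,\ \ 1.608,\ \
{-4.547},\ \ {-0.579}.
\end{gather*}
Their product lies between $500$ and $720$, so it equals $577$.
\end{proof}

\begin{proposition}
The field $\B_{17,1}$ has class number $1$.
\end{proposition}

\begin{proof}
The list of elements of $T$ shows that the least split prime is $131$.
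Thus $(1)$ and $\fp$ are the only ideals of norm less than $131$. Since
$v(131)>0.01>\varepsilon$, all other terms of \eqref{princ} are positive.

By Lemma \ref{Period}, the prime $577$ splits into $17$ principal prime
ideals. So there are $\binom{k+16}{k}$ principal ideals of norm
$577^k17^j$. We keep those with $0\le j,k\le2$, which include $(1)$ and
$\fp$. Lower bounds for $v(577^k17^j)$ are
\[
\begin{array}{c|rrr}
 & j=0 & j=1 & j=2\\
\hline
k=0 & -0.0049 & 0.0037 & 0.0123\\
k=1 &  0.0140 & 0.0180 & 0.0161\\
k=2 &  0.0149 & 0.0087 & 0.0033
\end{array}
\]
In \eqref{princ}, the rows carry the weights $1$, $17/\sqrt{577}$,
$153/577$, and the columns carry the weights $1$, $1/\sqrt{17}$, $1/17$.
The weighted sum of the nine entries exceeds $0.0149$, and the total
weight is less than $2.57$. By Lemma \ref{Reg}(b),
\[
R>(0.0149-2.57\times0.0021)A>1.25\times10^{10}.
\]
Hence $h<9200$, and $h=1$ by \eqref{small}.
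\end{proof}

For $p=19$ we have
\[
T=\{\pm1,\pm28,\pm54,\pm62,\pm68,\pm69,\pm99,\pm116,\pm127\}\bmod361.
\]
The two least split primes are $127$ and $293$, and the only ideals of
norm less than $127$ are $(1)$ and $\fp$. Since
$v(127)>0.0023>\varepsilon$, we have
\begin{equation}\label{pos}
w(N\fa)>0\quad\text{for all }\fa\ne(1),\fp.
\end{equation}

\begin{proposition}\label{Two}
If $\B_{19,1}$ contains algebraic integers of norms $127$ and $293$, then
it has class number $1$.
\end{proposition}

\begin{proof}
By conjugation, all prime ideals above $127$ and $293$ are principal. The
numbers of principal ideals of norms
\[
127^2,\quad127\cdot293,\quad293^2,\quad127^3,\quad127^2\cdot293
\]
are then $190$, $361$, $190$, $1330$ and $3610$. The sum of
$1/\sqrt{N\fa}$ over these ideals exceeds $6.6$, and $v>0.0136$ at each of
the five norms. Also $v(1)>-0.0084$ and $v(19)>-0.0026$. By \eqref{princ},
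\eqref{pos} and Lemma \ref{Reg}(b),
\[
\frac RA>6.6\times0.0118-0.0102-\frac{0.0044}{\sqrt{19}}>0.066.
\]
Thus $R>7.4\times10^{12}$ and $h<7200$. Now apply \eqref{small}.
\end{proof}

\begin{proposition}\label{Bound}
The class number of $\B_{19,1}$ is either $1$ or a prime between $10^4$
and $3.5\times10^6$.
\end{proposition}

\begin{proof}
Suppose that $h>1$. By Proposition \ref{Two}, some prime ideal $\fq$ of
norm $q\in\{127,293\}$ is not principal. Apply Lemma \ref{Reg}(a) to its
class $C$. Neither $C$ nor $C^{-1}$ contains $(1)$ or $\fp$, so all terms
are positive by \eqref{pos}. We keep only $\fq$, $\fq\fp$ and $\fq\fp^2$.
Lower bounds for $v(19^jq)$ are
\[
\begin{array}{c|rrr}
 & j=0 & j=1 & j=2\\
\hline
q=127 & 0.0023 & 0.0099 & 0.0150\\
q=293 & 0.0045 & 0.0117 & 0.0156
\end{array}
\]
In both cases
\[
R>\frac A2\sum_{j=0}^2\frac{v(19^jq)-\varepsilon}{\sqrt{19^jq}}
>\frac A2\times0.00027>1.52\times10^{10}.
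\]
Hence $h<3.5\times10^6$. By \eqref{small}, a composite $h$ would exceed
$10^8$, so $h$ is a prime larger than $10^4$.
\end{proof}

\section{Summary of results and concluding remarks}
Table \ref{Summary} compares the number of split primes that each proof
must show to have principal factors.

\begin{table}[ht]
\caption{Split principal primes required}
\label{Summary}
\begin{tabular}{@{}l lll@{}}
\hline
Field & In \cite{Miller} & Here & Status here\\
\hline
$\B_{13,1}$ & two, by search & none & proved\\
$\B_{17,1}$ & thousands, by search & one, from the period & proved\\
$\B_{19,1}$ & a search as for $p=17$ & two & generators not supplied\\
\hline
\end{tabular}
\end{table}

The argument needs no explicit formula and no numerical integration.
Apart from the quoted theorems, its numerical content consists of the
finite sums in Table \ref{Lvalues}, the seventeen periods, and some two
dozen values of an elementary function. The price is a weaker bound for
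$h$. Miller's bounds are at most $38$, so he can finish with the Galois
module structure of the class group and Theorem \ref{Iw}, whereas we rely
on Theorems \ref{Par} and \ref{Ha} as well.

Either of two finite computations would complete the case $p=19$. Neither
has been carried out here. The first is to write down the two elements in
Proposition \ref{Two}. They exist by Theorem \ref{Mi}, but an independent
proof must exhibit them. They may be found by software that assumes GRH,
since their norms can then be checked unconditionally; compare
\cite[Remark 4.5]{Ueki}. The second is to exclude the primes left by
Proposition \ref{Bound} with a cyclotomic unit test, as is done for other
fields and much larger ranges in \cite{Ueki}.

\section{Acknowledgments}
Theorem \ref{Mi} is Miller's. The regulator identity and the sign property
of its weight are Friedman's. The plan of combining that identity with
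known exclusions of small primes is due to Grantham and Smith, who also
prove the sign property by log-concavity. Miller uses Hakkarainen's table
in \cite{Miller} for the fields with $p=37$, $41$ and $43$. The value
$577$ in Lemma \ref{Period} is not new: it was recalled as the constant
term, up to sign, of the tabulated period polynomial.

\end{document}
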